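\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\levi}{\mathscr{L}}
\newcommand{\kf}{\mathscr{K}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rprt}{\operatorname{Re}}
\newcommand{\iprt}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\hti}{\widetilde{h}}

\begin{document}

\title[The Martin boundary of the K\"ahler--Einstein metric]
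{A boundary Harnack principle, domains of finite type, and the Martin boundary
of the K\"ahler--Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive harmonic functions of the complete K\"ahler--Einstein metric of a
bounded pseudoconvex domain in $\C^n$. We prove a boundary Harnack principle near every
boundary point of finite D'Angelo type, in every dimension. It follows that, for a smoothly
bounded domain of finite type, the identity extends to a continuous map from the Martin
compactification onto the Euclidean closure. We then show that exactly one Martin point lies
over each $h$-extendible boundary point, and that it is minimal. Thus the Martin boundary of
an $h$-extendible domain is its Euclidean boundary. The proofs need neither Gromov
hyperbolicity nor any curvature bound beyond the Einstein equation.
\end{abstract}

\keywords{Boundary Harnack principle, finite type, $h$-extendible points,
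K\"ahler--Einstein metric, Martin boundary}
\subjclass[2020]{Primary: 31C35, 32Q20, 32T25; Secondary: 31C12, 32U05}

\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Every bounded pseudoconvex domain $\OM\subset\C^n$ carries a canonical complete
K\"ahler--Einstein metric $g$, by the work of Cheng--Yau \cite{CY80} and Mok--Yau \cite{MY}.
In this paper, \emph{harmonic} always means harmonic with respect to $g$. Harmonic functions
form a biholomorphically invariant class that contains the pluriharmonic functions. The positive
ones are described by an abstract boundary, the Martin boundary. When $\bdy\OM$ is smooth, one
would like to replace this boundary by $\bdy\OM$. This problem has two parts:
\begin{enumerate}[leftmargin=22pt]
 \item[$(a)$] Does each point of the Martin boundary have a single pole on $\bdy\OM$?
 \item[$(b)$] Does the pole determine the point?
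\end{enumerate}

For the ball, the theory is classical: see Kor\'anyi \cite{Koranyi}. Arai \cite{Arai} treated
Laplacians of Bergman type on strongly pseudoconvex domains. The general tool for such questions
is Ancona's extension \cite{Ancona87, Ancona90} of the theorem of Anderson--Schoen \cite{AS}.
It applies to Gromov hyperbolic manifolds with bounded geometry and a spectral gap. It is
therefore available when the invariant metrics of $\OM$ are well understood, as they are on
convex domains of finite type \cite{Yeung, Zimmer}.

For general domains of finite type in $\C^n$, $n\geqslant 3$, there are serious obstacles to
this approach. The squeezing function, which is the usual source of bounded geometry, can
degenerate \cite{FR}. By an example of Edigarian, the Kobayashi distance need not be Gromov
hyperbolic (see the account in \cite[Section~1]{Sarkar}). We know of no earlier answer to either
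question in this generality.

We answer $(a)$ affirmatively for \textbf{all} smoothly bounded pseudoconvex domains of finite
type. We answer $(b)$ affirmatively at every boundary point of the following kind.

\begin{definition}\label{D:h-ext}
A smooth pseudoconvex boundary point $\xi$ of $\OM$ is \emph{$h$-extendible} if there exist
local holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ centred at $\xi$, integers
$m_1,\dots,m_{n-1}\geqslant2$, and a smooth local defining function
\[
 \varrho(z,w)=\rprt w+P(z)+R(z,w)
\]
such that:
\begin{itemize}
 \item $P$ is a plurisubharmonic polynomial with
 $P(t^{1/m_1}z_1,\dots,t^{1/m_{n-1}}z_{n-1})=tP(z)$ for $t>0$;
 \item $R=O\big((|w|+\sum_j|z_j|^{m_j})^{\gamma}\big)$ for some $\gamma>1$; and
 \item the model $\{\rprt w+P(z)<0\}$ is of finite type at the origin.
\end{itemize}
\end{definition}

This class is due to Yu \cite{Yu} and, under the name \emph{semiregular}, to
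Diederich--Herbort \cite{DH}; see also \cite[Section~3]{ND}. It contains all finite-type points
in $\C^2$, all convex points of finite type, and all finite-type points of Levi corank at most
one.

We now state our results. Throughout, $n\geqslant2$, and ``smooth'' means
$\mathcal{C}^\infty$-smooth.

\subsection{A boundary Harnack principle}
We say that a function \emph{vanishes on} a subset of $\bdy\OM$ if it tends to $0$ at each point
of that subset. Our first theorem is local, and assumes nothing about the rest of $\bdy\OM$.

\begin{theorem}\label{T:BHP}
Let $\OM\subset\C^n$ be a bounded pseudoconvex domain. Let $U\subset\C^n$ be an open set such
that $U\cap\OM$ is connected and $\OM$ has smooth boundary of finite type at each point of
$U\cap\bdy\OM$. Fix $x_0\in U\cap\OM$. Let $u$ and $\ut$ be positive harmonic functions on
$U\cap\OM$ that vanish on $U\cap\bdy\OM$ and satisfy $u(x_0)=\ut(x_0)=1$.
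\begin{enumerate}[leftmargin=22pt]
 \item For each compact $X\subset U$, there is a constant $C$, independent of $u$ and $\ut$,
 such that $u\leqslant C$ and $u\leqslant C\,\ut$ on $X\cap\OM$.
 \item If $\xi\in U\cap\bdy\OM$ is $h$-extendible, then $u/\ut$ has a limit $L\in(0,\infty)$ at
 $\xi$, and
 \[
  u(x)/\ut(x)=L+O(\|x-\xi\|^{\alpha})\quad\text{as $\OM\ni x\to\xi$},
 \]
 where $\alpha>0$ depends only on $\OM$ and $\xi$.
\end{enumerate}
\end{theorem}

\subsection{The Martin boundary}
Fix $o\in\OM$. A \emph{kernel function at $\xi\in\bdy\OM$} is a positive harmonic function $h$
on $\OM$ that vanishes on $\bdy\OM\setminus\{\xi\}$ and satisfies $h(o)=1$. Let $\kf_\xi$ be the
set of such functions. We write $\widehat{\OM}$ for the Martin compactification of $(\OM,g)$.
Its boundary points are positive harmonic functions (see Result~\ref{R:Martin}).

\begin{theorem}\label{T:cover}
Let $\OM\subset\C^n$ be a smoothly bounded pseudoconvex domain of finite type. The identity map
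of $\OM$ extends to a continuous surjection $p:\widehat{\OM}\to\overline{\OM}$. Each Martin
boundary point $h$ is a kernel function at $p(h)$.
\end{theorem}

\begin{theorem}\label{T:unique}
Let $\OM$ be as in Theorem~\ref{T:cover} and let $\xi\in\bdy\OM$ be $h$-extendible. There is
exactly one kernel function $K_\xi$ at $\xi$. It is minimal, and $p^{-1}\{\xi\}=\{K_\xi\}$.
\end{theorem}

\begin{corollary}\label{C:Herglotz}
Let $\OM\subset\C^n$ be a smoothly bounded pseudoconvex domain all of whose boundary points are
$h$-extendible. Then $p$ is a homeomorphism, and $(x,\xi)\mapsto K_\xi(x)$ is continuous on
$\OM\times\bdy\OM$. The formula
\[
 u(x)=\int_{\bdy\OM}K_\xi(x)\,d\mu(\xi)
\]
gives a bijection between the non-zero finite positive Borel measures $\mu$ on $\bdy\OM$ and the
positive harmonic functions $u$ on $\OM$.
\end{corollary}

Theorem~\ref{T:unique} requires $h$-extendibility at the single point $\xi$. For instance, it
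applies at the point $(0,0,0,1)$ of the boundary of
\[
 \{(z,w)\in\C^3\times\C : |w|^2+|z_1|^6+|z_2|^6+|z_3|^6+|z_1z_2z_3|^2<1\}.
\]
The nearby boundary points $(0,0,z_3,w)$, $z_3\neq0$, have the kind of degeneracy studied by
Herbort \cite{Herbort}, and are not $h$-extendible. We do \emph{not} decide question $(b)$ at
points that fail to be $h$-extendible.

\subsection{On the proofs}
There are three main points.
\begin{enumerate}[leftmargin=22pt]
 \item[$(i)$] Plurisubharmonic functions are subharmonic for every K\"ahler metric. So Catlin's
 weights \cite{Catlin} give barriers, without any information about $g$. These barriers force a
 harmonic function that vanishes on the boundary to decrease by a fixed factor over a Euclidean
 distance that is a power of the boundary distance $\delta$.
 \item[$(ii)$] The Einstein equation and a length--area argument show that a positive harmonic
 function grows no faster than $\exp(C\log^2(1/\delta))$. This is a weak bound, but it suffices
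 when combined with $(i)$.
 \item[$(iii)$] At an $h$-extendible point, the estimates in $(i)$ and $(ii)$ are uniform under
 scaling. To see this, we use the weights of the model in one range of depths and those of $\OM$
 in the other.
\end{enumerate}

Several of the techniques have precedents. Bharali and Maitra \cite[Theorem~1.5]{BM}, extending
\cite{BZ}, weigh super-logarithmic growth of the Kobayashi distance against a summable gain near
the boundary. We use such a balance in Lemma~\ref{L:Carleson}, within the classical argument for
the Carleson estimate \cite{CFMS}. The iteration in Proposition~\ref{P:BHP} is a form of the box
argument of Bass--Burdzy \cite{BB}; see also \cite{DSS}. Kernel functions are handled as in
Hunt--Wheeden \cite{HW}. Bounds on a K\"ahler distance in terms of its potential appear in
\cite{Li}. Finally, Theorem~\ref{T:cover} has an analogue for random walks on groups \cite{GGPY}.

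Sections~\ref{S:charts} and~\ref{S:growth} carry out $(i)$--$(iii)$. Theorem~\ref{T:BHP} is
proved in Section~\ref{S:BHP}, and the remaining results in Section~\ref{S:Martin}.

\section{Technical preliminaries}\label{S:prelim}

Here we fix notation and state the known results that we use.

\subsection{Common notations}
\begin{enumerate}[leftmargin=22pt]
 \item $\|\cdot\|$ is the Euclidean norm, and $B(x,t)$ is the open Euclidean ball. The unit
 vector $(0,\dots,0,1)\in\C^n$ is denoted by $\ee$.
 \item $\|v\|_g^2=\sum g_{j\bar k}v_j\overline{v}_k$, and $B_g(x,t)$ is the open geodesic ball
 of $(\OM,g)$.
 \item $\levi(f)(x;v)=\sum f_{j\bar k}(x)v_j\overline{v}_k$ is the Levi form of $f$.
 \item $\ell(t)=1+\log(1/t)$ for $0<t\leqslant1$.
\end{enumerate}

\subsection{Facts relating to the K\"ahler--Einstein metric}
We normalize $g$ so that, in any local holomorphic coordinates,
\begin{equation}\label{E:KE}
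 g_{j\bar k}=\varphi_{j\bar k},\quad\text{where}\quad
 \varphi=\tfrac{1}{n+1}\log\det(g_{j\bar k}).
\end{equation}
The Laplace--Beltrami operator is a positive multiple of
$\sum g^{j\bar k}\partial_j\partial_{\bar k}$. Hence pluriharmonic functions are harmonic and
continuous plurisubharmonic functions are subharmonic. Since $g$ is complete and its Ricci
curvature is a constant depending only on $n$, we have the following gradient estimate.

\begin{result}[Cheng--Yau \cite{CY75}]\label{R:grad}
There is a constant $C_n$ such that $\|\nabla\log u\|_g(x)\leqslant C_n$ whenever $u$ is
positive and harmonic on $B_g(x,1)$.
\end{result}

We also need a standard form of the Schwarz lemma.

\begin{lemma}\label{L:volume}
If, in some holomorphic coordinates, $B(x,t)$ is contained in $\OM$, then
$\det(g_{j\bar k}(x))\leqslant t^{-2n}$ in these coordinates.
\end{lemma}
\begin{proof}
For $s<t$, the function $\varphi_s(y)=-\log(s^2-\|y-x\|^2)+\frac{2}{n+1}\log s$ satisfies
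$\det((\varphi_s)_{j\bar k})=e^{(n+1)\varphi_s}$ on $B(x,s)$. The difference
$\varphi-\varphi_s$ attains its maximum at an interior point. Comparing the Levi forms there
shows that the maximum is at most $0$. Evaluate at $x$ and let $s\to t$.
\end{proof}

\subsection{Facts relating to finite type}
The next result, which is local in nature, is our only use of finite type.

\begin{result}[paraphrasing {\cite[Theorem~9.2]{Catlin}}]\label{R:Catlin}
Let $\varrho$ be a smooth defining function of a pseudoconvex domain near a boundary point of
finite D'Angelo type. There exist a neighbourhood $U_0$ of this point and constants
$\alpha,s_0\in(0,1)$ with the following property. For each $s\in(0,s_0]$, there is a smooth
function $\lambda:U_0\cap\{-s<\varrho<0\}\to[0,1]$ such that
$\levi(\lambda)(x;v)\geqslant s^{-\alpha}\|v\|^2$ for all $x$ in its domain and all $v\in\C^n$.
\end{result}

A multiplicative constant in this lower bound can always be absorbed by decreasing $\alpha$ and
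$s_0$.

\subsection{Facts relating to the Martin compactification}
Suppose $\OM$ carries a non-constant positive superharmonic function. Then it has a minimal Green
function $G$, which is the increasing limit of the Dirichlet Green functions of a smooth
exhaustion. Write $K(x,y)=G(x,y)/G(o,y)$. A positive harmonic function $h$ is \emph{minimal} if
every positive harmonic function below $h$ is a multiple of $h$.

\begin{result}[Martin \cite{Martin}; see \cite{Ancona90} for manifolds]\label{R:Martin}
There is a metrizable compactification $\widehat{\OM}$ of $\OM$ with the following properties.
\begin{enumerate}[leftmargin=22pt]
 \item The points of $\widehat{\OM}\setminus\OM$ are the locally uniform limits $h$ of sequences
 $K(\cdot,y_j)$, where $(y_j)$ leaves every compact subset of $\OM$. Such convergence is
 equivalent to $y_j\to h$ in $\widehat{\OM}$. The topology of $\widehat{\OM}\setminus\OM$ is
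 that of locally uniform convergence.
 \item Every positive harmonic function equals $\int h\,d\mu(h)$ for a unique finite positive
 Borel measure $\mu$ carried by the minimal functions in $\widehat{\OM}\setminus\OM$.
\end{enumerate}
\end{result}

\section{Boundary charts of controlled size}\label{S:charts}

Our estimates will depend on $\OM$ only through the constant $A$ in the following definition. The
purpose of this section is to show that, at an $h$-extendible point, one value of $A$ serves at
all scales. In Sections~\ref{S:charts}--\ref{S:BHP}, $\OM$ is any bounded pseudoconvex domain.

\begin{definition}\label{D:chart}
Let $A\geqslant1$. An \emph{$A$-chart centred at $\xi\in\bdy\OM$} consists of a biholomorphism
$\Phi$ from a neighbourhood $N$ of $\xi$ onto $B(0,3)$, with $\Phi(\xi)=0$, and a smooth real
function $r$ on $B(0,3)$, such that:
\begin{enumerate}[leftmargin=22pt]
 \item $\Phi(N\cap\OM)=\{r<0\}$, $r(0)=0$, $\|\nabla r-\ee\|\leqslant1/10$, and the partial
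 derivatives of $r$ of orders two and three are bounded by $A$;
 \item for each $t\in(0,1/A]$, there is a smooth function
 $\lambda_t:B(0,1)\cap\{-t<r<0\}\to[0,1]$ with
 $\levi(\lambda_t)(x;v)\geqslant t^{-1/A}\|v\|^2$.
\end{enumerate}
\end{definition}

When a chart is given, we identify $N$ with $B(0,3)$ and write
\[
 D=\{r<0\},\qquad D(t)=D\cap B(0,t),\qquad \Gamma=\{r=0\}\cap B(0,1).
\]
Let $\delta(x)$ be the Euclidean distance from $x$ to $\{r=0\}$. For $x\in D(1)$, condition (1)
gives
\begin{equation}\label{E:delta}
 \delta(x)\leqslant\|x\|\qquad\text{and}\qquad
 \delta(x)/2\leqslant-r(x)\leqslant2\delta(x).
\end{equation}

Every smooth boundary point of finite type is the centre of $A$-charts with $N$ arbitrarily
small, where $A$ may depend on $N$. To see this, rotate so that the outward normal is $\ee$,
dilate, and apply Result~\ref{R:Catlin}. We can also recentre a given chart.

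\begin{lemma}\label{L:subchart}
Consider an $A$-chart, a point $\zeta\in\Gamma$ with $\|\zeta\|\leqslant1/2$, and
$\kappa\in(0,1/2]$. The coordinate $y=(x-\zeta)/\kappa$ and the function
$\kappa^{-1}r(\zeta+\kappa y)$ define an $A'$-chart centred at $\zeta$, where
$A'=\max(2A,\kappa^{-4A})$.
\end{lemma}
\begin{proof}
Condition (1) is immediate. For (2), use $\lambda_t(\zeta+\kappa y)$. Its Levi form is at least
$\kappa^2t^{-1/A}\|v\|^2$, and $\kappa^2t^{-1/A}\geqslant t^{-1/(2A)}$ when
$t\leqslant\kappa^{4A}$.
\end{proof}

Now let $\xi$ be $h$-extendible, with the notation of Definition~\ref{D:h-ext}. The polynomial
$P$ vanishes to second order at $0$. After rescaling $z$, we may therefore assume that
$\|\nabla P\|\leqslant1/20$ for $\|z\|\leqslant3$. Set
\[
 \pi_\eps(z,w)=(\eps^{1/m_1}z_1,\dots,\eps^{1/m_{n-1}}z_{n-1},\eps w),\qquad
 r_\eps=\eps^{-1}\varrho\circ\pi_\eps,\qquad r_0=\rprt w+P(z).
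\]
Let $m=\max_jm_j$.

\begin{proposition}\label{P:scaling}
There exist $A\geqslant1$ and $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$, the map
$\Phi_\eps=\pi_\eps^{-1}$ and the function $r_\eps$ define an $A$-chart centred at $\xi$.
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\smallskip
\noindent\textbf{Step 1.} \emph{The defining functions.}
Give $z_j$ the weight $1/m_j$ and $w$ the weight $1$. By the bound on $R$, each monomial in its
Taylor series has weight at least $\gamma$. Apply Taylor's theorem of order $2m+3$. With
$\beta=\min(\gamma-1,1)$, we get a constant $C_0$ such that
\begin{equation}\label{E:rate}
 \|r_\eps-r_0\|_{\mathcal{C}^3(B(0,3))}\leqslant C_0\eps^{\beta}
\end{equation}
for small $\eps$. This gives condition (1) of Definition~\ref{D:chart}, uniformly in $\eps$.

\smallskip
\noindent\textbf{Step 2.} \emph{Two families of weights.}
Apply Result~\ref{R:Catlin} to $\varrho$ and to $r_0$ at the origin. We obtain
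$\alpha,s_0\in(0,1)$, a neighbourhood $U_0$ of $0$ and, for $s\leqslant s_0$, functions
\[
 \nu_s:U_0\cap\{-s<\varrho<0\}\to[0,1],\qquad
 \mu_s:B(0,2)\cap\{-s<r_0<0\}\to[0,1],
\]
whose Levi forms are at least $s^{-\alpha}\|v\|^2$. To define $\mu_s$ on a set this large, we
have composed with one fixed dilation $\pi_c$ and used $r_0\circ\pi_c=c\,r_0$. Take $\eps_0<1$ so
small that $\pi_{\eps}(B(0,1))\subset U_0$ and $C_0\eps^\beta\leqslant1$ for
$\eps\leqslant\eps_0$.

\smallskip
\noindent\textbf{Step 3.} \emph{Weights for $r_\eps$.}
Fix $t_1\in(0,s_0]$, independent of $\eps$, so small that
\[
 t+2C_0t^{\alpha\beta/4}\leqslant t^{\alpha\beta/8}\leqslant s_0
 \quad\forall t\in(0,t_1].
\]
Let $t\leqslant t_1$. There are two cases.

Suppose $t\leqslant\eps^{4/\alpha}$. Put $\lambda_t=\nu_{\eps t}\circ\pi_\eps$. Since
$\|\pi_\eps v\|\geqslant\eps\|v\|$,
\[
 \levi(\lambda_t)(x;v)\geqslant\eps^2t^{-\alpha}\|v\|^2\geqslant t^{-\alpha/2}\|v\|^2.
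\]

Suppose $t>\eps^{4/\alpha}$. Put $\theta=C_0\eps^\beta$ and $s=t+2\theta$. Then
$s\leqslant t^{\alpha\beta/8}\leqslant s_0$. If $x\in B(0,1)$ and $-t<r_\eps(x)<0$, then
\eqref{E:rate} gives
\[
 -s<r_0(x)-\theta=r_0(x-\theta\ee)<0 .
\]
So we may put $\lambda_t(x)=\mu_s(x-\theta\ee)$. Its Levi form is at least
$t^{-\alpha^2\beta/8}\|v\|^2$.

In both cases, condition (2) holds once $A\geqslant\max(1/t_1,\,8/(\alpha^2\beta))$.
\end{proof}

\section{Barriers and the growth of positive harmonic functions}\label{S:growth}

In this section we fix an $A$-chart. \textbf{All constants depend only on $n$ and $A$.} The
letter $C$ denotes such a constant, and its value may change from line to line.

\subsection{Barriers}
The first step in the following proof is the construction of Diederich--Forn{\ae}ss \cite{DF}.
We include it in order to track the constants.

\begin{lemma}\label{L:barrier}
There is a constant $E>1$ with the following property. For each $\zeta\in\Gamma$ with
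$\|\zeta\|\leqslant1/2$ and each $\rho\in(0,1/4]$, there is a continuous function
$\omega=\omega_{\zeta,\rho}:\OM\to(0,1]$ such that:
\begin{enumerate}[leftmargin=22pt]
 \item $-\omega$ is plurisubharmonic on $\OM$, and $\omega=1$ outside $D\cap B(\zeta,\rho)$;
 \item on $D\cap B(\zeta,\rho^E)$, we have $\omega\leqslant\rho$, and $\omega$ is smooth with
 $\levi(-\omega)(x;v)\geqslant\|v\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in D(1)$. Pseudoconvexity at a nearest boundary point, together with \eqref{E:delta} and
the bounds on $r$, gives
\[
 \levi(r)(x;v)\geqslant-C_1\big(|\partial r(v)|\,\|v\|+|r|\,\|v\|^2\big).
\]
Let $k=1+C_1+C_1^2/2$ and $F=-\log(-r)+k\|x\|^2$, and write $\sigma=|\partial r(v)|/|r|$. Then
\[
 \levi(F)(x;v)\geqslant\sigma^2/2+\|v\|^2\qquad\text{and}\qquad
 |\partial F(v)|^2\leqslant2\sigma^2+2k^2\|v\|^2 .
\]
With $\eta=1/(4k^2)$, we thus have $\levi(F)\geqslant\eta|\partial F|^2$. Hence
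$\psi=e^{-\eta F}$ is such that $-\psi$ is plurisubharmonic on $D(1)$. Moreover,
$(-r)^\eta/2\leqslant\psi\leqslant(-r)^\eta$.

Put $t=\rho^{4A}$, which is at most $1/A$. On $W=B(\zeta,\rho)\cap\{-t<r<0\}$, define
\[
 \omega_0=2t^{-\eta}\psi+\rho^{-2}\|x-\zeta\|^2+2\rho^2(1-\lambda_t).
\]
Since $t^{-1/A}=\rho^{-4}$, we have $\levi(-\omega_0)(x;v)\geqslant\rho^{-2}\|v\|^2$. At each
point of $\OM\cap\bdy W$, the lower limit of $\omega_0$ is at least $1$. So the function $\omega$
that equals $\min(\omega_0,1)$ on $W$ and $1$ on $\OM\setminus W$ satisfies (1).

Let $E=4A+1+3/\eta$. On $D\cap B(\zeta,\rho^E)$, we have
$-r\leqslant2\rho^E\leqslant t\rho^{3/\eta}$. So this set lies in $W$, and on it
\[
 \omega_0\leqslant2\rho^3+\rho^{2E-2}+2\rho^2\leqslant4\rho^2\leqslant\rho .
\]
This gives (2).
\end{proof}

\begin{lemma}\label{L:decay}
Let $f\geqslant0$ be a continuous subharmonic function on $D(1)$ that vanishes on $\Gamma$. Let
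$x\in D(1/4)$ and $\rho\in(0,1/4]$. If $\delta(x)<\rho^E$, then
\[
 f(x)\leqslant\rho\,\sup\nolimits_{D\cap B(x,2\rho)}f .
\]
\end{lemma}
\begin{proof}
Let $M$ be the supremum, and let $\zeta\in\Gamma$ be a point nearest to $x$. Then
$\|\zeta\|\leqslant1/2$ and $\overline{B(\zeta,\rho)}\subset B(x,2\rho)$. The maximum principle
gives $f\leqslant M\omega_{\zeta,\rho}$ on $D\cap B(\zeta,\rho)$. Now evaluate at $x$.
\end{proof}

\subsection{Bounds on the metric}
To use Result~\ref{R:grad} in a chart, we must know that geodesic balls stay inside it. The
function $s$ in the next proof comes from a device of Sibony \cite{Sibony}.

\begin{lemma}\label{L:metric}
There is a constant $b\in(0,1/100]$ such that, for each $x\in D(10b)$:
\begin{enumerate}[leftmargin=22pt]
 \item $B_g(x,1)\subset D(1)$;
 \item $C^{-1}\|v\|\leqslant\|v\|_g\leqslant C\delta(x)^{-n}\|v\|$ for every tangent vector $v$
 at $x$; and
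 \item $|\varphi(x)|\leqslant C\ell(\delta(x))$, where $\varphi$ is as in \eqref{E:KE}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=4^{-E}$. Choose a smooth function $\chi:\C^n\to[0,1]$ that is positive away from $0$,
equals $\|x\|^2/q^2$ for $\|x\|\leqslant q/2$, and equals $1$ for $\|x\|\geqslant3q/4$. Regard it
as a function on $\OM$, equal to $1$ outside the chart. There is a constant $M>0$ such that
$\levi(\log\chi)(x;v)\geqslant-M\|v\|^2$ away from $0$. By Lemma~\ref{L:barrier}, the function
\[
 s=\chi\exp(-M\omega_{0,1/4})
\]
has plurisubharmonic logarithm on $\OM$. Thus $s$ is subharmonic. Also, $0<s\leqslant1$, and
$s\geqslant e^{-M}$ outside $D(q)$.

Let $\rho\in(0,q/2]$. We have $s\leqslant\rho^2/q^2$ on $D(\rho)$, and $\omega_{0,\rho}=1$
elsewhere. Hence $s\leqslant\omega_{0,\rho}+\rho^2/q^2$ on $\OM$, and the right-hand side is
superharmonic. Solve the Dirichlet problem with data $s$ on a smooth exhaustion of $\OM$ and pass
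to the increasing limit. This gives a harmonic function $H$ on $\OM$ with
\[
 s\leqslant H\leqslant\omega_{0,\rho}+\rho^2/q^2 .
\]
If $x\in D(\rho^E)$ and $y\in B_g(x,1)$, then Result~\ref{R:grad} gives
\[
 s(y)\leqslant H(y)\leqslant e^{C_n}H(x)\leqslant e^{C_n}(\rho+\rho^2/q^2).
\]
Fix $\rho$ so small that the last quantity is less than $e^{-M}$. Then $y\in D(q)$. This proves
(1), with $b=\min(\rho^E/10,1/100)$.

By (1), the functions $2+\rprt x_j$ and $2+\iprt x_j$ are harmonic on $B_g(x,1)$, with values in
$(1,3)$. Result~\ref{R:grad} bounds their gradients at $x$, which is the lower bound in (2).
Lemma~\ref{L:volume} gives $\det(g_{j\bar k}(x))\leqslant\delta(x)^{-2n}$. The upper bound in (2)
and the estimate (3) follow from these two bounds.
\end{proof}

\subsection{The growth estimate}
The upper bound in Lemma~\ref{L:metric}-(2) is too weak to be integrated directly. The next lemma
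improves on it by averaging over paths in a complex line.

\begin{lemma}\label{L:length-area}
Suppose $B(x,3\tau)\subset D(10b)$ and $\|y-x\|\leqslant\tau$. Then $x$ and $y$ are joined by a
path in $D(10b)$ of $g$-length at most $C\ell(\tau)$.
\end{lemma}
\begin{proof}
Write $y=x+z_1v$, where $\|v\|=1$ and $z_1\in\C$. Let $\mu(z)$ be the $g$-length of $v$ at
$x+zv$. By \eqref{E:KE}, $\mu^2=\partial_z\partial_{\bar z}\varphi(x+zv)$. For
$|z|\leqslant2\tau$, Lemma~\ref{L:metric} gives $|\varphi|\leqslant C\ell(\tau)$ and
$\mu\leqslant C\tau^{-n}$. Let $S=\{z\in\C:|z|\leqslant\tau\}$. Integrating by parts against a
cut-off function that equals $1$ on $S$ and is supported in $\{|z|<2\tau\}$, we get
\[
 \int_S\mu^2\,d\mathcal{A}\leqslant C\ell(\tau),
\]
where $d\mathcal{A}$ is the area measure.

Fix $z_0\in\{0,z_1\}$. Using polar coordinates about $z_0$, we see that the average, over
$z'\in S$, of the $g$-length of the segment $[z_0,z']$ is at most
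\[
 \frac{2}{\pi}\int_S\frac{\mu(z)}{|z-z_0|}\,d\mathcal{A}(z).
\]
The part of this integral where $|z-z_0|<\tau^{n+1}$ is at most $C$, by the pointwise bound on
$\mu$. By the Cauchy--Schwarz inequality, the remaining part is at most
\[
 \big(C\ell(\tau)\big)^{1/2}\big(2\pi\log(2\tau^{-n})\big)^{1/2}\leqslant C\ell(\tau).
\]
Hence, for some $z'\in S$, the path $[0,z']\cup[z',z_1]$ has the required length.
\end{proof}

From now on, we write $a=-4b\,\ee$. This is the \emph{reference point} of the chart.

\begin{proposition}\label{P:growth}
If $u$ is a positive harmonic function on $D(1)$, then
\[
 \big|\log u(x)-\log u(a)\big|\leqslant C\,\ell(\delta(x))^2\quad\forall x\in D(b).
\]
\end{proposition}
\begin{proof}
By Result~\ref{R:grad} and Lemma~\ref{L:metric}-(1), $\|\nabla\log u\|_g\leqslant C_n$ on
$D(10b)$. So it suffices to join $x$ to $a$ in $D(10b)$ by a path of $g$-length at most
$C\ell(\delta(x))^2$.

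For $0\leqslant t\leqslant4b$, we have $r(x-t\ee)\leqslant r(x)-9t/10$. Thus
$\delta(x-t\ee)\geqslant(\delta(x)+t)/4$, by \eqref{E:delta}. Define
\[
 t_0=0,\qquad\tau_k=(\delta(x)+t_k)/12,\qquad t_{k+1}=\min(t_k+\tau_k,4b).
\]
Then $B(x-t_k\ee,3\tau_k)\subset D(10b)$, and $t_k$ reaches $4b$ after at most
$C\ell(\delta(x))$ steps. By Lemma~\ref{L:length-area}, each step can be made along a path of
length at most $C\ell(\delta(x))$.

Finally, the segment from $x-4b\ee$ to $a$ lies in $B(a,b)$, where $\delta\geqslant b$. Its
length is at most $C$, by Lemma~\ref{L:metric}-(2).
\end{proof}

\section{The proof of Theorem~\ref{T:BHP}}\label{S:BHP}

We first prove two estimates in a fixed $A$-chart. As before, the constants depend only on $n$
and $A$.

\begin{lemma}[Carleson estimate]\label{L:Carleson}
If $u$ is a positive harmonic function on $D(1)$ that vanishes on $\Gamma$, then
$u\leqslant Cu(a)$ on $D(b/2)$.
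\end{lemma}
\begin{proof}
Assume that $u(a)=1$. By Proposition~\ref{P:growth}, there are constants $c>0$ and $k_0$ such
that, with $\rho_k=\exp(-c\sqrt{k})$,
\[
 k\geqslant k_0,\quad x\in D(b),\quad u(x)\geqslant2^k
 \quad\Longrightarrow\quad\delta(x)<\rho_k^E .
\]
Increase $k_0$ so that $\sum_{k\geqslant k_0}2\rho_k<b/2$.

Suppose $u(x_{k_0})\geqslant2^{k_0}$ for some $x_{k_0}\in D(b/2)$. Given $x_k\in D(b)$ with
$u(x_k)\geqslant2^k$, Lemma~\ref{L:decay} provides $x_{k+1}\in D\cap B(x_k,2\rho_k)$ with
$u(x_{k+1})\geqslant2^{k+1}$. By the choice of $k_0$, all these points lie in $D(b)$. But $u$
extends continuously to the compact set $\overline{D(b)}$, so it is bounded there. This
contradiction shows that $u<2^{k_0}$ on $D(b/2)$.
\end{proof}

\begin{proposition}\label{P:BHP}
If $u$ and $\ut$ are positive harmonic functions on $D(1)$ that vanish on $\Gamma$, then
\[
 C^{-1}\,\frac{u(a)}{\ut(a)}\leqslant\frac{u(x)}{\ut(x)}\leqslant C\,\frac{u(a)}{\ut(a)}
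 \quad\forall x\in D(b/4).
\]
\end{proposition}
\begin{proof}
By symmetry, it suffices to prove the upper bound, and we may assume that $u(a)=\ut(a)=1$. Fix
$j_0$ with $\sum_{j\geqslant j_0}2^{1-j}\leqslant b/4$. For $j\geqslant j_0$, put
\[
 \rho_j=4^{-j},\qquad R_{j_0}=b/2,\qquad R_{j+1}=R_j-2^{1-j}.
\]
Thus $R_j\geqslant b/4$. By Proposition~\ref{P:growth}, there are numbers $H_j=\exp(Cj^2)$ such
that
\begin{equation}\label{E:lower}
 \ut(x)\geqslant1/H_j\quad\text{whenever $x\in D(b)$ and $\delta(x)\geqslant\rho_j^E$}.
\end{equation}
Let $\epsilon_{j_0}$ be the constant in Lemma~\ref{L:Carleson}, let $M_{j_0}=0$, and define
\[
 \epsilon_{j+1}=4^{-2^j}\epsilon_j,\qquad M_{j+1}=M_j+\epsilon_jH_j .
\]

\smallskip
\noindent\textbf{Claim:} $u-M_j\ut\leqslant\epsilon_j$ on $D(R_j)$ for each $j\geqslant j_0$.

\noindent\emph{Proof of claim:} For $j=j_0$, this is Lemma~\ref{L:Carleson}. Assume the claim for
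$j$, and let $f=\max(u-M_{j+1}\ut,0)$. This function is subharmonic on $D(1)$, vanishes on
$\Gamma$, and is at most $\epsilon_j$ on $D(R_j)$. By \eqref{E:lower}, $f(x)=0$ if $x\in D(R_j)$
and $\delta(x)\geqslant\rho_j^E$. At the other points of $D(R_j)$, Lemma~\ref{L:decay} applies.
Hence
\[
 \sup\nolimits_{D(R-2\rho_j)}f\leqslant\tfrac14\sup\nolimits_{D(R)}f
 \quad\text{whenever $2\rho_j<R\leqslant R_j$}.
\]
Apply this inequality $2^j$ times. Since $2^j\cdot2\rho_j=R_j-R_{j+1}$, we obtain
$f\leqslant\epsilon_{j+1}$ on $D(R_{j+1})$.\hfill$\blacktriangleleft$
\smallskip

The sequence $(\epsilon_j)$ decays doubly exponentially, so $\sum_j\epsilon_jH_j<\infty$. Thus
$M_j$ increases to a finite constant $M$. Letting $j\to\infty$ in the claim, we get
$u\leqslant M\ut$ on $D(b/4)$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:BHP}]
Each point of $X\cap\bdy\OM$ is the centre of a chart with $N\subset U$. Finitely many of the
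corresponding balls $B(0,b/4)$ cover $X\cap\bdy\OM$. The part of $X\cap\OM$ outside these balls,
together with the reference points of the charts, lies in a compact subset of the connected set
$U\cap\OM$. On that subset, the interior Harnack inequality bounds $u$ and $\ut$ from above and
below. Part (1) now follows from Lemma~\ref{L:Carleson} and Proposition~\ref{P:BHP}.

For (2), we use the charts $\Phi_\eps$ of Proposition~\ref{P:scaling}. The constants $b$ and $C$
of Proposition~\ref{P:BHP} are then independent of $\eps$. Let $V_\eps\subset\OM$ be the set
$D(1)$ of the chart $\Phi_\eps$. Let $I_\eps$ and $S_\eps$ be the infimum and the supremum of
$u/\ut$ on $V_\eps$. By (1), these are positive and finite for small $\eps$. If $c=(b/4)^m$, then
$V_{c\eps}$ lies in the set $D(b/4)$ of the chart $\Phi_\eps$.

For $\eta>0$, the functions
\[
 u-(I_\eps-\eta)\ut\qquad\text{and}\qquad(S_\eps+\eta)\ut-u
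\]
are positive and harmonic on $V_\eps$, and vanish on $\Gamma$. The quotient of one of them by
$\ut$ is at least $(S_\eps-I_\eps)/2$ at the reference point. Apply Proposition~\ref{P:BHP} to
this function and $\ut$, and let $\eta\to0$. This gives
\[
 S_{c\eps}-I_{c\eps}\leqslant\Big(1-\frac1{2C}\Big)(S_\eps-I_\eps).
\]
Hence $S_\eps-I_\eps=O(\eps^\alpha)$, where $\alpha>0$ depends only on $c$ and $C$. Since
$V_\eps$ contains $\OM\cap B(\xi,c'\eps)$ for a fixed $c'>0$, part (2) follows.
\end{proof}

\section{The Martin boundary}\label{S:Martin}

In this section, $\OM$ is smoothly bounded, pseudoconvex and of finite type. The functions of
Lemma~\ref{L:barrier} are positive, superharmonic and non-constant. Hence $G$ exists, and
Result~\ref{R:Martin} applies.

\begin{lemma}\label{L:Green}
For each $y\in\OM$, the function $G(\cdot,y)$ vanishes on $\bdy\OM$.
\end{lemma}
\begin{proof}
Let $G_k$ be the Dirichlet Green functions of a smooth exhaustion $(\OM_k)$. Fix a small closed
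ball about $y$. By the maximum principle, the functions $G_k(\cdot,y)$ are bounded outside it by
a number $M$ independent of $k$. Given $\zeta\in\bdy\OM$, choose a chart centred at $\zeta$ that
misses this ball. For $\rho\leqslant1/4$, the maximum principle gives
$G_k(\cdot,y)\leqslant M\omega_{0,\rho}$ on $\OM_k\cap D(\rho)$. Therefore
$G(\cdot,y)\leqslant M\rho$ on $D(\rho^E)$, and $\rho$ is arbitrary.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:cover}]
Suppose $y_j\to\xi\in\bdy\OM$ and $K(\cdot,y_j)\to h$ locally uniformly. We show that
$h\in\kf_\xi$. Clearly, $h$ is positive and harmonic, and $h(o)=1$.

Let $\zeta\in\bdy\OM\setminus\{\xi\}$, and choose a chart centred at $\zeta$ that misses a
neighbourhood of $\xi$. For large $j$, the function $K(\cdot,y_j)$ is positive and harmonic on
$D(1)$. It vanishes on $\Gamma$, by Lemma~\ref{L:Green}. The numbers $K(a,y_j)$ are bounded,
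since they converge. So Lemma~\ref{L:Carleson} gives a bound $K(\cdot,y_j)\leqslant M$ on
$D(b/2)$ for all large $j$. By Lemma~\ref{L:decay}, $K(\cdot,y_j)\leqslant M\rho$ on $D(\rho^E)$
whenever $\rho<b/8$. The same bound holds for $h$. Hence $h$ vanishes at $\zeta$, and
$h\in\kf_\xi$.

If $\xi\neq\xi'$, then $\kf_\xi\cap\kf_{\xi'}=\varnothing$. Indeed, a common element would vanish
on all of $\bdy\OM$, contrary to the maximum principle.

Now let $h$ be a Martin boundary point, and let $(y_j)\subset\OM$ be any sequence that converges
to $h$ in $\widehat{\OM}$. We have shown that $h\in\kf_\xi$ for every Euclidean limit point $\xi$
of $(y_j)$. So this limit point is unique and depends only on $h$. Call it $p(h)$, and let $p$ be
the identity on $\OM$. Then $y_j\to p(h)$ in $\overline{\OM}$ whenever $\OM\ni y_j\to h$. Since
$\OM$ is dense in the metrizable space $\widehat{\OM}$, the map $p$ is continuous. Its image is
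compact and contains $\OM$, so $p$ is surjective.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:unique}]
By Theorem~\ref{T:cover}, $\varnothing\neq p^{-1}\{\xi\}\subset\kf_\xi$. Let
$h,\hti\in\kf_\xi$. We use the $A$-charts $\Phi_\eps$ of Proposition~\ref{P:scaling}. All
constants below are independent of $\eps$, $h$ and $\hti$.

\smallskip
\noindent\textbf{Step 1.} \emph{A comparison on a small sphere about $\xi$.}
In the chart $\Phi_\eps$, let $\Sigma=D\cap\{\|x\|=b/2\}$ and $Q=h(a)/\hti(a)$. We show that
\begin{equation}\label{E:sphere}
 C^{-1}Q\leqslant h/\hti\leqslant CQ\quad\text{on $\Sigma$}.
\end{equation}
Put $\kappa=b/8$. Let $A'$ be given by Lemma~\ref{L:subchart}, and let $b'$ be the constant of
Lemma~\ref{L:metric} for $A'$-charts. Fix $x\in\Sigma$. If $\delta(x)\geqslant\kappa b'/4$, then
\eqref{E:sphere} holds at $x$ by Proposition~\ref{P:growth}, applied to $h$ and to $\hti$.

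Suppose $\delta(x)<\kappa b'/4$, and let $\zeta\in\Gamma$ be a point nearest to $x$. Then
$b/4\leqslant\|\zeta\|\leqslant3b/4$. So $B(\zeta,\kappa)$ lies in $B(0,b)$ and does not contain
$0$. Hence $h$ and $\hti$ vanish on $\Gamma\cap B(\zeta,\kappa)$. Apply Proposition~\ref{P:BHP}
in the $A'$-chart centred at $\zeta$. It shows that the values of $h/\hti$ at $x$ and at
$a_\zeta=\zeta-4\kappa b'\ee$ are comparable. Now $a_\zeta\in D(b)$ and
$\delta(a_\zeta)\geqslant\kappa b'$. So, by Proposition~\ref{P:growth}, the value at $a_\zeta$ is
comparable to $Q$. This proves \eqref{E:sphere}.

\smallskip
\noindent\textbf{Step 2.} \emph{A global comparison.}
Let $\OM_\eps=\OM\setminus\Phi_\eps^{-1}(\overline{B(0,b/2)})$. The boundary of $\OM_\eps$ lies
in $\Sigma\cup(\bdy\OM\setminus\{\xi\})$, and $h$ and $\hti$ vanish on the second set. By the
maximum principle, \eqref{E:sphere} holds throughout $\OM_\eps$. For small $\eps$, we have
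$o\in\OM_\eps$, and evaluating at $o$ gives $Q\leqslant C$. Thus $h\leqslant C^2\hti$ on
$\OM_\eps$. Letting $\eps\to0$, we get this inequality on $\OM$.

\smallskip
\noindent\textbf{Step 3.} \emph{Uniqueness and minimality.}
By Step~2, there is a least constant $\Lambda\geqslant1$ such that $h\leqslant\Lambda\hti$ for
all $h,\hti\in\kf_\xi$. Assume that $\Lambda>1$. For any such pair, the harmonic function
$(\Lambda\hti-h)/(\Lambda-1)$ is non-negative, equals $1$ at $o$, and vanishes on
$\bdy\OM\setminus\{\xi\}$. So it belongs to $\kf_\xi$. Therefore
\[
 h\leqslant\Lambda\,\frac{\Lambda\hti-h}{\Lambda-1},\qquad\text{that is,}\qquad
 h\leqslant\frac{\Lambda^2}{2\Lambda-1}\,\hti .
\]
Since $\Lambda^2/(2\Lambda-1)<\Lambda$, this contradicts the choice of $\Lambda$. Hence
$\Lambda=1$, and $\kf_\xi$ has a single element $K_\xi$. In particular,
$p^{-1}\{\xi\}=\{K_\xi\}$.

Finally, if $u$ is positive and harmonic with $u\leqslant K_\xi$, then $u/u(o)\in\kf_\xi$. Thus
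$u=u(o)K_\xi$, and $K_\xi$ is minimal.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:Herglotz}]
An $h$-extendible point is of finite type \cite{Yu}. By Theorems~\ref{T:cover}
and~\ref{T:unique}, $p$ is a continuous bijection between compact Hausdorff spaces. So it is a
homeomorphism, and every Martin boundary point is minimal. The continuity of $K_\xi(x)$ and the
integral representation now follow from Result~\ref{R:Martin}.
\end{proof}

\end{document}
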